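\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ord}{ord}
\title{Liftable Hurwitz Data for Automorphisms of Order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $k$ be an algebraically closed field of characteristic $p$. An automorphism of $k[\![t]\!]$ of order $p$ and conductor $m$ lifts to an automorphism of the $p$-adic open disc with $m+1$ fixed points. The multipliers at these points are recorded by a tuple $a\in(\F_p^*)^{m+1}$, the Hurwitz datum of the lift. We determine which tuples occur, for all $p$ and $m$. A tuple occurs if and only if the sum of $(-m)^{\cyc(\tau)}$ is nonzero, where $\tau$ runs over the permutations such that $a$ sums to zero on every cycle of $\tau$. Up to an explicit factor, this integer is the degree of the variety of logarithmic differentials on $\PP^1_k$ with residues $a$ and no zero outside $\infty$.
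\end{abstract}

\subsection*{Introduction}

Let $R$ be a finite extension of the Witt ring $W(k)$ which contains a primitive $p$th root of unity $\zeta$. Let $\sigma$ be an $R$-automorphism of $R[\![T]\!]$ of order $p$ whose reduction is nontrivial, of conductor $m$. Then $\sigma$ has $r=m+1$ geometric fixed points in the open disc. Its multiplier at the $j$th one can be written as $\zeta^{1/a_j}$ with $a_j\in\F_p^*$. The tuple $a=(a_1,\dots,a_r)$ is the \emph{Hurwitz datum} of $\sigma$. We call a tuple \emph{liftable} if it arises in this way.

The existence of lifts is well understood for cyclic groups. It is due to Oort--Sekiguchi--Suwa \cite{OSS} for order $p$, to Green--Matignon \cite{GM1} for order $p^2$, and to Obus--Wewers \cite{OW} and Pop \cite{Pop} in general. These theorems do not say which local monodromy a lift can have. For order $p$, this is the problem of deciding which tuples are liftable.

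The problem goes back to Green--Matignon \cite{GM2}. A liftable tuple satisfies $\sum a_j=0$ and $p\nmid m$. These conditions are not sufficient: $(1,1,-1,-1)$ is not liftable for $p\geq5$. Green--Matignon and Henrio \cite{Henrio} attached to $\sigma$ a tree of exact and logarithmic differential forms in characteristic $p$, and Henrio showed that every such tree is realized. The simplest trees consist of a single form
\begin{equation}\label{eq:log}
 \sum_{j=1}^r\frac{a_j\,dz}{z-x_j}=\frac{c\,dz}{\prod_{j=1}^r(z-x_j)},\qquad c\in k^*,\quad x_1,\dots,x_r\in k\text{ distinct}.
\end{equation}
Henrio gave a sufficient condition for (\ref{eq:log}) to be solvable, in terms of the zero-sum subsets of $a$. It was recently used by Song--Wen--Zhang \cite{SWZ} in their work on the Hurwitz existence problem. Bouw--Wewers--Zapponi \cite{BWZ} obtained further existence and nonexistence results by means of Belyi maps. To our knowledge, no criterion covering all tuples was known, either for (\ref{eq:log}) or for liftability.

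In this paper we give one criterion for both questions. Call a subset $J\subset\{1,\dots,r\}$ \emph{balanced} if $\sum_{j\in J}a_j=0$, and put
\begin{equation}\label{eq:M}
 M(a)=\sum_{\tau}(-m)^{\cyc(\tau)}=\sum_{\Pi}(-m)^{|\Pi|}\prod_{J\in\Pi}(|J|-1)!\ \in\Z .
\end{equation}
Here $\tau$ runs over the permutations of $\{1,\dots,r\}$ all of whose cycles are balanced, $\cyc(\tau)$ is the number of cycles, and $\Pi$ runs over the partitions into balanced sets. We show that $a$ is liftable exactly when $M(a)\neq0$ (Theorem \ref{main}). It follows that for $p\geq 5$ there are obstructions beyond the two conditions above in arbitrarily large conductor, and that they disappear once every element of $\F_p^*$ occurs often enough in $a$. We do not treat automorphisms of order $p^n$ with $n>1$.

Over $\mathbb{C}$, the solutions of (\ref{eq:log}) with prescribed complex residues were counted by Sugiyama \cite{Sugiyama}, Gendron--Tahar \cite{GT} and Chen--Prado \cite{CP}. The alternating sum (\ref{eq:M}) appears in the formulas of Sugiyama and Chen--Prado. In that setting there are finitely many solutions up to affine transformations. In characteristic $p$, the solutions have $\lfloor m/p\rfloor$ moduli, and the complex formula can take negative values. We find that it nevertheless computes their degree, after division by a factor which depends only on $m$ and $p$.

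\subsection*{Overview}

Section \ref{sec:comb} is combinatorial. We introduce a system of linear equations for symmetric functions on $\F_p^r$, the exchange relations, and show that for $p\nmid m$ every solution is a multiple of $M$.

In Section \ref{sec:log} we work in characteristic $p$. We prove that the degree of the variety of solutions of (\ref{eq:log}), as a function of $a$, satisfies the exchange relations. For this we allow the differential one more pole and one more zero, and let the new zero run into each pole in turn. The outcome is the degree formula of Theorem \ref{degree}.

Section \ref{sec:disc} relates (\ref{eq:log}) to the disc. We recall how a solution gives an automorphism, and we show that every tree of differentials can be smoothed to a single solution. In Section \ref{sec:proof} we combine these results to obtain the following theorem, and we derive some consequences.

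\textbf{\ref{main} Theorem.} \textsl{A tuple $a\in(\F_p^*)^r$ with $r\geq2$ is liftable if and only if (\ref{eq:log}) has a solution, if and only if $M(a)\neq0$.}

\subsection*{Notations}

The field $k$ is algebraically closed of characteristic $p>0$. We enlarge $R$ when necessary, denote its uniformizer by $\pi$, and put $\lambda=\zeta-1$. For a tuple of length $r\geq2$ we write
\[
 m=r-1,\qquad d=\lfloor m/p\rfloor,\qquad \alpha=m/p .
\]
We use (\ref{eq:M}) for all $a\in\F_p^r$, allowing zero entries. The subtuple indexed by $J$ is $a_J$; in $M(a_J)$ the role of $m$ is played by $|J|-1$. We write $(x)_n=x(x+1)\cdots(x+n-1)$, and $\mu_p$ is the group of complex $p$th roots of unity.

A rational differential $g\,dz$ in characteristic $p$ is \emph{exact} if $g$ is the derivative of a rational function. This is equivalent to $\partial^{p-1}g=0$, where $\partial=d/dz$.

\section{Some combinatorics}\label{sec:comb}

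\subsection{The integer $M(a)$}

For $\theta\in\mu_p^r$ put $\theta^a=\prod_j\theta_j^{a_j}$ and
\[
 w(\theta)=\prod_{\vartheta\in\mu_p}(-\alpha)_{\nu(\vartheta)},\qquad \nu(\vartheta)=\#\{j:\theta_j=\vartheta\}.
\]

\begin{lemma}\label{fourier}
Let $a\in\F_p^r$.
\begin{enumerate}
\item We have $M(a)=\sum_{\theta\in\mu_p^r}w(\theta)\,\theta^a$.
\item $M(a)$ is the coefficient of $t_1\cdots t_r$ in $\prod_{\vartheta\in\mu_p}\bigl(1-\sum_jt_j\vartheta^{a_j}\bigr)^{\alpha}$.
\item If $\sum a_j\neq0$ or $p\mid m$, then $M(a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(x)_n=\sum_{\tau\in S_n}x^{\cyc(\tau)}$, the number $w(\theta)$ is the sum of $(-\alpha)^{\cyc(\tau)}$ over those $\tau\in S_r$ on whose cycles $\theta$ is constant. For fixed $\tau$, the sum of $\theta^a$ over these $\theta$ is $p^{\cyc(\tau)}$ if all cycles are balanced, and $0$ otherwise. This gives (1).

The $n$th derivative of $(1-x)^\alpha$ at $0$ is $(-\alpha)_n$, so (2) follows from (1) and the Leibniz rule.

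If $\sum a_j\neq0$, the sum (\ref{eq:M}) is empty. If $\alpha$ is an integer, then for each $\theta$ some $\nu(\vartheta)$ exceeds $\alpha$, because $r>p\alpha$. Hence $w(\theta)=0$.
\end{proof}

\begin{example}\label{standard}
Let $p\nmid m$ and $a^0=(1,\dots,1,-m)$. Put $t=t_1+\dots+t_m$. The coefficient of $t_r$ in the product of Lemma \ref{fourier} (2) is
\[
 -\alpha(1-t^p)^\alpha\sum_{\vartheta\in\mu_p}\frac{\vartheta^{-m}}{1-t\vartheta}=-m\,t^{m-dp}(1-t^p)^{\alpha-1}.
\]
Taking $m!$ times the coefficient of $t^m$, we find
\[
 M(a^0)=(-1)^{d+1}\,\frac{m\cdot m!}{p^d\,d!}\,\prod_{i=1}^d(m-ip).
\]
\end{example}

\begin{example}\label{plusminus}
Let $p$ be odd, and let $a$ consist of $n$ entries $1$ and $n'$ entries $-1$. Then $M(a)$ is $n!\,n'!$ times the coefficient of $t^nu^{n'}$ in $\prod_\vartheta(1-t\vartheta-u\vartheta^{-1})^\alpha$. The homogeneous part of degree $r$ of this product is the coefficient of $dx/x$ in the expansion at infinity of $\prod_\vartheta(x-t\vartheta-u\vartheta^{-1})^\alpha\,dx$. That coefficient is unchanged by the substitution $x=y+tu/y$, which turns the differential into
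\[
 y^m\,(1-t^p/y^p)^\alpha\,(1-u^p/y^p)^\alpha\,(1-tu/y^2)\,dy .
\]
Thus $M(a)=0$ unless $n\equiv n'\equiv0$ or $n\equiv n'\equiv1\pmod p$. In these two cases $\alpha\notin\Z$, so no binomial coefficient of $\alpha$ vanishes, and $M(a)\neq0$.
\end{example}

\subsection{The exchange relations}

Let $b=(b_0,\dots,b_r)\in\F_p^{r+1}$. We write $b^{i}$ for the tuple obtained by deleting $b_i$, and $b^{il}$ for the tuple obtained by replacing the two entries $b_i,b_l$ by the single entry $b_i+b_l$. Both have length $r$.

\begin{defn}
A symmetric function $E:\F_p^r\to\mathbb{C}$ satisfies the \emph{exchange relations} if, for every $b\in\F_p^{r+1}$, the number
\[
 S_i(b)=\sum_{l\neq i}E(b^{il})-m\,\delta(b_i)\,E(b^i)
\]
does not depend on $i$. Here $\delta(0)=1$, and $\delta(u)=0$ for $u\neq0$.
\end{defn}

\begin{prop}\label{unique}
Assume that $p\nmid m$. A symmetric function which satisfies the exchange relations is a constant multiple of $M$.
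\end{prop}

\begin{proof}
Write $E(a)=\sum_{\theta\in\mu_p^r}\widehat E(\theta)\theta^a$. The function $\widehat E$ is symmetric. For $\phi\in\mu_p^{r+1}$, let $\phi^{(i)}$ be obtained by deleting $\phi_i$. Then
\[
 E(b^{il})=\sum_{\phi:\ \phi_i=\phi_l}\widehat E(\phi^{(i)})\,\phi^b,\qquad
 \delta(b_i)E(b^i)=\frac1p\sum_{\phi}\widehat E(\phi^{(i)})\,\phi^b .
\]
So the coefficient of $\phi^b$ in $S_i(b)$ is $(n_i-\alpha)\widehat E(\phi^{(i)})$, where $n_i=\#\{l\neq i:\phi_l=\phi_i\}$. By assumption it is independent of $i$.

The product $(n_i-\alpha)\,w(\phi^{(i)})$ is also independent of $i$: it equals $\prod_\vartheta(-\alpha)_{\nu(\vartheta)}$, with the multiplicities $\nu(\vartheta)$ counted in $\phi$. It is nonzero because $\alpha\notin\Z$. Hence $\widehat E/w$ takes the same value at all the $\phi^{(i)}$. In other words, the symmetric function $\widehat E/w$ does not change when one entry of its argument is altered. It is therefore constant, and we conclude by Lemma \ref{fourier} (1).
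\end{proof}

\begin{remark}
The relations for $\widehat E$ are the classical Euler--Poisson--Darboux equations, written out for the coefficients of a homogeneous polynomial in $p$ variables.
\end{remark}

\section{Logarithmic differentials with a single zero}\label{sec:log}

\subsection{The variety of solutions}

Let $b\in\F_p^n$ be a tuple of any length with sum zero. For $x\in\A^n_k$ put $s_i(x)=\sum_jb_jx_j^i$, so that
\[
 \omega_x:=\sum_j\frac{b_j\,dz}{z-x_j}=\sum_{i\geq1}s_i(x)\,\frac{dz}{z^{i+1}} .
\]
Let $X_m(b)\subset\A^n_k$ be the locally closed subscheme defined by
\[
 s_1=\dots=s_{m-1}=0,\qquad s_m\neq0 .
\]
It is stable under translation and scaling. We have $s_{pi}=s_i^p$. Therefore only the equations with $p\nmid i$ are needed, and $X_m(b)$ is empty if $p\mid m$.

\begin{lemma}\label{smooth}
Let $x\in X_m(b)(k)$. Then the $x_j$ with $b_j\neq0$ take at least $m+1$ distinct values, and the functions $s_i$ with $i\leq m$ and $p\nmid i$ have linearly independent differentials at $x$. In particular $X_m(b)$ is empty or smooth of pure dimension $n-m+d+1$.
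\end{lemma}

\begin{proof}
The form $\omega_x$ vanishes to order exactly $m-1$ at $\infty$ and has only simple poles, so it has at least $m+1$ poles. The Jacobian matrix has entries $i\,b_jx_j^{i-1}$, and its rows are independent by Vandermonde's determinant. The number of equations needed is $m-1-d$.
\end{proof}

\begin{defn}
For $a\in\F_p^r$ put $X(a)=X_m(a)$ if $\sum a_j=0$, and $X(a)=\emptyset$ otherwise. Let $D(a)$ be the degree of the closure in $\PP^{r-1}$ of the projectivization of $X(a)$. We put $D(a)=0$ if $X(a)$ is empty.
\end{defn}

By Lemma \ref{smooth}, the scheme $X(a)$ is empty if an entry of $a$ is zero. Otherwise its $k$-points are precisely the solutions of (\ref{eq:log}). If it is nonempty, it is smooth of dimension $d+2$ and $D(a)>0$. The function $D$ is symmetric.

\begin{lemma}\label{standarddegree}
For $p\nmid m$ and $a^0=(1,\dots,1,-m)$ we have $D(a^0)=(m-1)!/(p^d\,d!)$.
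\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the elementary symmetric functions of $x_1-x_r,\dots,x_m-x_r$. By translation invariance and Newton's identities, $X(a^0)$ is the open subscheme $e_m\neq0$ of the scheme defined by the $e_i$ with $i<m$ and $p\nmid i$. As $e_1,\dots,e_m$ is a regular sequence, the latter is a complete intersection in which $X(a^0)$ is dense. It is generically reduced by Lemma \ref{smooth}. B\'ezout's theorem gives $D(a^0)=\prod_{i<m,\ p\nmid i}i$.
\end{proof}

\subsection{Exact differentials}

The next lemma will show that certain degenerations are too small to contribute to a degree.

\begin{lemma}\label{exact}
The set of $x\in\A^r_k$ for which $dz/\prod_{j}(z-x_j)$ is exact has dimension at most $d+1$.
\end{lemma}

\begin{proof}
It suffices to consider a stratum on which the $x_j$ take $s$ distinct values $y_1,\dots,y_s$ with fixed multiplicities $e_1,\dots,e_s$. Choose $0\leq c_i<p$ with $c_i\equiv-e_i\pmod p$, and put
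\[
 Q=\prod_i(z-y_i)^{c_i},\qquad q=\deg Q,\qquad I=\{i:c_i\neq0\}.
\]
As $c_i+e_i\geq p$, we have $q\geq ps-r$. Our differential is $Q\,dz$ times a $p$th power. So it is exact if and only if $Q$ has no term $z^{n}$ with $n\equiv-1\pmod p$.

Let $V\subset k^s$ be the tangent space, at a point of the stratum, of the scheme defined by these equations. It consists of the $(v_i)$ for which the polynomial $Q\sum_ic_iv_i/(z-y_i)$ is a derivative. The resulting polynomials form a space $V'$ of dimension $\dim V-(s-|I|)$, and they have degree less than $q$. Let $U$ be the space of polynomials $u$ of degree at most $q$ with $u'\in V'$. Then
\[
 \dim U=\dim V-s+|I|+\lfloor q/p\rfloor+1 .
\]
Suppose that $u\in U$ vanishes at $y_i$ for all $i\in I$. Since $u'$ vanishes there to order at least $c_i-1$, and $c_i<p$, the polynomial $u$ vanishes there to order at least $c_i$. Hence $u\in kQ$. This shows that $\dim U\leq|I|+1$, and so
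\[
 \dim V\leq s-\lfloor q/p\rfloor\leq\lceil r/p\rceil=d+1.\qedhere
\]
\end{proof}

\subsection{The degree formula}

\begin{prop}\label{exchange}
Assume that $p\nmid m$. Then $D$ satisfies the exchange relations.
\end{prop}

\begin{proof}
Let $b\in\F_p^{r+1}$. If $\sum b_j\neq0$, or if two entries of $b$ are zero, then every term of every $S_i(b)$ vanishes. If $b_j$ is the only zero entry, then $S_j(b)=(r-m)D(b^j)=D(b^j)$, while $S_i(b)=D(b^{ij})=D(b^j)$ for $i\neq j$.

We may thus assume that $b$ has sum zero and no zero entry. Put $Y=X_m(b)\subset\A^{r+1}$. The subscheme $x_i=x_l$ of $Y$ is linearly isomorphic to $X(b^{il})$, so there is nothing to prove if $Y$ is empty. Otherwise $Y$ is smooth of pure dimension $d+3$. By Lemma \ref{smooth}, the equation $x_i=x_l$ cuts out a reduced divisor on $Y$, possibly empty, and its degree is $D(b^{il})$.

On $Y$ we have
\begin{equation}\label{eq:extrazero}
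 \sum_{j=0}^r\frac{b_j}{z-x_j}=s_m\,g,\qquad g=\frac{z-z_0}{\prod_{j=0}^r(z-x_j)},
\end{equation}
where $z_0$ is a regular function on $Y$, homogeneous of degree $1$. Put $h_i=x_i-z_0$. Clearing denominators and setting $z=x_i$ gives
\[
 s_m\,h_i=b_i\prod_{l\neq i}(x_i-x_l).
\]
So the divisor of $h_i$ on $Y$ has degree $\sum_{l\neq i}D(b^{il})=S_i(b)$.

Let $\overline Y\subset\PP^r$ be the closure of the projectivization of $Y$, and let $\widetilde Y$ be its normalization. Each $h_i$ is a rational section of $\mathcal O(1)$ on $\widetilde Y$, nonzero on every component. Taking the degree of its divisor, we get
\[
 \deg\overline Y=S_i(b)+\sum_B\ord_B(h_i)\deg B,
\]
where $B$ runs over the prime divisors of $\widetilde Y$ on which $s_m$ vanishes. It remains to show that $\ord_B(h_i)$ is independent of $i$.

Let $\mathcal O_B$ be the local ring of $B$. Trivialize $\mathcal O(1)$ there, so that the $x_j$ lie in $\mathcal O_B$ and $s_m$ lies in its maximal ideal. If $z_0\notin\mathcal O_B$, then $\ord_B(h_i)=\ord_B(z_0)$ for all $i$. If $z_0\in\mathcal O_B$, we claim that every $h_i$ is a unit.

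Suppose instead that $h_i$ reduces to zero, and denote reduction by a bar. By (\ref{eq:extrazero}) we have $\sum_jb_j/(z-\bar x_j)=0$. Since $b_i\neq0$, it follows that $\bar x_i=\bar x_l$ for some $l\neq i$. Next, the left-hand side $f$ of (\ref{eq:extrazero}) satisfies $\partial^{p-1}f=-f^p$, because the $b_j$ lie in $\F_p$. Hence
\[
 \partial^{p-1}g=-s_m^{p-1}g^p ,
\]
and therefore $\partial^{p-1}\bar g=0$. As $\bar z_0=\bar x_i$, this says that $dz/\prod_{j\neq i}(z-\bar x_j)$ is exact. By Lemma \ref{exact}, the affine cone over the image of $B$ in $\PP^r$ has dimension at most $d+1$. But $\widetilde Y\to\overline Y$ is finite, so this cone has dimension $d+2$. This contradiction proves the claim.
\end{proof}

\begin{thm}\label{degree}
Let $a\in\F_p^r$ and assume that $p\nmid m$. Then
\[
 D(a)=\frac{(-1)^{d+1}\,M(a)}{m^2\,(m-p)(m-2p)\cdots(m-dp)} .
\]
\end{thm}

\begin{proof}
By Propositions \ref{exchange} and \ref{unique}, the function $D$ is a constant multiple of $M$. The constant is found by comparing Lemma \ref{standarddegree} with Example \ref{standard}.
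\end{proof}

\section{Differentials and automorphisms of the disc}\label{sec:disc}

Let $\sigma$ be as in the introduction, and write $R[\![T]\!]^{\sigma}=R[\![Z]\!]$. The extension of fraction fields is given by an equation $y^p=f$ with $\sigma y=\zeta y$. The entry $a_j$ of the Hurwitz datum is then the order of $f$ at the $j$th branch point, taken modulo $p$.

\subsection{Lifting a solution}

The following proposition is known, see \cite{GM2} and \cite{Henrio}. We include the construction because we use it again in Corollary \ref{global}.

\begin{prop}\label{lift}
If $X(a)\neq\emptyset$, then $a$ is the Hurwitz datum of an automorphism whose branch points are equidistant.
\end{prop}

\begin{proof}
Choose $x\in X(a)(k)$ with $x_r=0$, and positive integers $A_j$ lifting $a_j$. Put $F_x=\prod_{j\leq m}(1-x_jS)^{A_j}$. We have $-SF_x'/F_x=\sum_is_i(x)S^i$, so
\begin{equation}\label{eq:approx}
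 F_x\equiv G^p+cS^m\pmod{S^{m+1}}
\end{equation}
with $G\in1+Sk[S]$ and $c\in k^*$. The $m$ partial derivatives $\partial F_x/\partial x_j=-A_jSF_x/(1-x_jS)$ are linearly independent modulo $S^{m+1}$, since the $x_j$ are distinct. Lift $G$ and $c$ to $W(k)$, keeping $G(0)=1$. By Hensel's lemma we can lift $x_1,\dots,x_m$ so that (\ref{eq:approx}) holds over $W(k)$.

Choose $\rho\in R$ with $\rho^m=\lambda^p$, and put $f=F_x(\rho/Z)$. The cover $y^p=f$ is branched at the $r$ equidistant points $\rho x_1,\dots,\rho x_m,0$, where $f$ has orders $a_1,\dots,a_r$ modulo $p$. Moreover
\begin{equation}\label{eq:AS}
 f/G(\rho/Z)^p\equiv1+\lambda^pc\,Z^{-m}\pmod{\pi\lambda^p}.
\end{equation}
Substituting $y=G(\rho/Z)(1+\lambda v)$, we see that the cover reduces to the extension $v^p-v=\bar c\,z^{-m}$ of $k(\!(z)\!)$. Its different has degree $(m+1)(p-1)$, and so does the different of the generic fibre. When these two degrees agree, the normalization of $R[\![Z]\!]$ is a power series ring over $R$ which lifts the given extension (\cite{GM1}, I.3.4). The automorphism $y\mapsto\zeta y$ is the required one.
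\end{proof}

\subsection{Smoothing a tree of differentials}

For the converse we need the Hurwitz tree of $\sigma$. Call $J\subset\{1,\dots,r\}$ a \emph{cluster} if it indexes the branch points lying in some closed subdisc. If $|J|\geq2$, the smallest such disc reduces to an affine line over $k$. The maximal proper subclusters $J_1,\dots,J_s$ of $J$ partition $J$, and they reduce to distinct points $y_1,\dots,y_s$ of this line. We use the following result; see \cite{GM2}, Section III, \cite{Henrio}, or the account in \cite{BW}, Section 3.

\begin{thm}[Green--Matignon, Henrio]\label{tree}
For every cluster $J$ with $|J|\geq2$, one of the following holds for the differential $\eta=dz/\prod_i(z-y_i)^{|J_i|}$.
\begin{enumerate}
\item Every $J_i$ consists of one index $j_i$, and $\eta$ is a constant multiple of $\sum_ia_{j_i}\,dz/(z-y_i)$.
\item Every $J_i$ has at least two elements, and $\eta$ is exact.
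\end{enumerate}
\end{thm}

We now show that vertices of the second kind can be removed. The argument is an analogue, in characteristic $p$, of the smoothing of twisted differentials in \cite{BCGGM}.

\begin{prop}\label{smoothing}
Let $a\in(\F_p^*)^r$, and let $J_1,\dots,J_s$ be a partition of $\{1,\dots,r\}$ with $e_i=|J_i|\geq2$ and $X(a_{J_i})\neq\emptyset$ for all $i$. Assume that $\eta=dz/\prod_i(z-\bar y_i)^{e_i}$ is exact for some distinct $\bar y_1,\dots,\bar y_s\in k$. Then $X(a)\neq\emptyset$.
\end{prop}

\begin{proof}
Each $J_i$ is balanced, and $m_i=e_i-1$ is prime to $p$. Let $N_i$ be the set of $1\leq n\leq m_i$ with $p\nmid n$. Since $\eta$ is exact, its partial fraction expansion has the form
\[
 \eta=\sum_i\sum_{n\in N_i}\frac{\bar c_{in}\,dz}{(z-\bar y_i)^{n+1}},\qquad \bar c_{im_i}\neq0 .
\]
Let $B$ be the power series ring over $k$ in independent variables $\epsilon$, $y_i-\bar y_i$ and $c_{in}-\bar c_{in}$. Put $L=\prod_im_i$ and $\epsilon_i=\epsilon^{L/m_i}$.

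Write $s_{i,n}$ for the power sums attached to $a_{J_i}$. After scaling, there is a point of $X(a_{J_i})$ at which $s_{i,m_i}=\bar c_{im_i}$. By Lemma \ref{smooth} and Hensel's lemma, it lifts to a point $\xi_i=(\xi_{ij})_{j\in J_i}$ with coordinates in $B$ such that
\[
 s_{i,n}(\xi_i)=\epsilon_i^{m_i-n}c_{in}\qquad(n\in N_i).
\]
Put $x_j=y_i+\epsilon_i\xi_{ij}$ for $j\in J_i$. As series in $1/z$,
\[
 \sum_{j\in J_i}\frac{a_j}{z-x_j}=\sum_{n\geq1}\frac{\epsilon_i^n\,s_{i,n}(\xi_i)}{(z-y_i)^{n+1}} .
\]
For $n\in N_i$ the numerator is $\epsilon^Lc_{in}$. All other numerators are divisible by $\epsilon^{L+1}$. This is clear for $n>m_i$, and for the remaining $n$ it follows from $s_{i,pn}=s_{i,n}^p$. Hence $s_n(x)=\epsilon^L\varphi_n$ with $\varphi_n\in B$, and
\begin{equation}\label{eq:leading}
 \sum_{n\geq1}\frac{\varphi_n}{z^{n+1}}\equiv\sum_i\sum_{n\in N_i}\frac{c_{in}}{(z-y_i)^{n+1}}\pmod\epsilon .
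\end{equation}
At the closed point of $B$ the right-hand side is $\eta/dz$. So $\varphi_1,\dots,\varphi_{m-1}$ vanish there, and $\varphi_m$ is a unit.

Consider the partial derivatives of the right-hand side of (\ref{eq:leading}) with respect to the $c_{in}$ and the $y_i$, at the closed point. They span the same space as the functions $(z-\bar y_i)^{-n-1}$ with $1\leq n\leq e_i$ and $p\nmid n$. Indeed, the $c_{in}$ give those with $n<e_i$, and $y_i$ supplies the one with $n=e_i$ whenever $p\nmid e_i$. This is the space of derivatives of the functions
\[
 u\in H^0\Bigl(\PP^1,\mathcal O\bigl(\textstyle\sum_ie_i\bar y_i\bigr)\Bigr).
\]
As $\sum e_i=m+1$, the coefficients of $z^{-1},\dots,z^{-m}$ in the expansion of $u$ at infinity can be prescribed freely. Therefore the Jacobian matrix of the $\varphi_n$ with $n<m$ and $p\nmid n$, with respect to the $c_{in}$ and $y_i$, has independent rows.

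By Hensel's lemma there is a local $k[\![\epsilon]\!]$-homomorphism $B\to k[\![\epsilon]\!]$ which kills these $\varphi_n$. The image of $x$ is a point of $X(a)$ with values in $k(\!(\epsilon)\!)$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\begin{thm}\label{main}
A tuple $a\in(\F_p^*)^r$ with $r\geq2$ is liftable if and only if (\ref{eq:log}) has a solution, if and only if $M(a)\neq0$.
\end{thm}

\begin{proof}
Equation (\ref{eq:log}) has a solution exactly when $X(a)\neq\emptyset$. In that case $a$ is liftable by Proposition \ref{lift}.

Conversely, let $a$ be the Hurwitz datum of $\sigma$. We show by induction on $|J|$ that $X(a_J)\neq\emptyset$ for every cluster $J$ with $|J|\geq2$. In case (1) of Theorem \ref{tree} the points $y_i$ form a solution. In case (2) we apply Proposition \ref{smoothing} to the subclusters. The full index set is a cluster, so $X(a)\neq\emptyset$.

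If $p\nmid m$, then Theorem \ref{degree} shows that $X(a)\neq\emptyset$ if and only if $M(a)\neq0$. If $p\mid m$, then $X(a)$ is empty, and $M(a)=0$ by Lemma \ref{fourier} (3).
\end{proof}

By Proposition \ref{lift}, every liftable tuple is thus realized with equidistant branch points. We now compare the criterion with the two classical conditions $\sum a_j=0$ and $p\nmid m$.

\begin{cor}
\begin{enumerate}
\item Let $p$ be odd. The tuple with $n$ entries $1$ and $n'$ entries $-1$, where $n+n'\geq2$, is liftable if and only if $n\equiv n'\equiv0$ or $n\equiv n'\equiv1\pmod p$. In particular, for $p\geq5$ there are arbitrarily long tuples which satisfy the classical conditions and are not liftable.
\item For every $p$ there is an integer $N$ with the following property. A tuple which satisfies the classical conditions, and contains every element of $\F_p^*$ at least $N$ times, is liftable.
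\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Example \ref{plusminus}; for the last assertion take $n=n'\equiv2\pmod p$.

For $p=2$, every tuple satisfying the classical conditions is of the form $a^0$, so in (2) we may assume that $p$ is odd. A tuple with sum zero and no proper nonempty balanced subset has $M(a)=-m\cdot m!\neq0$. So the pairs and triples in $\F_p^*$ with sum zero are liftable, as are the constant tuples of length $p$. Proposition \ref{smoothing} gives two ways of building longer liftable tuples.
\begin{enumerate}
\item[(a)] The concatenation of two liftable tuples of lengths $e$ and $e'$ is liftable if $p\mid e'$. Indeed $e\not\equiv1\pmod p$, so $dz/(z^e(z-1)^{e'})$ is exact.
\item[(b)] The concatenation of $p$ liftable tuples of the same length $e$ is liftable, since $dz/(z^p-z)^e$ is exact.
\end{enumerate}
Let the \emph{class} of a tuple be its vector of multiplicities $(n_u)_{u\in\F_p^*}$ modulo $p$. By (a), the classes of the liftable tuples of length divisible by $p$ form a subspace $H$ of
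\[
 H_0=\Bigl\{(n_u):\ \sum n_u=0,\ \sum un_u=0\Bigr\}.
\]
By (b), $H$ contains the difference of the classes of any two pairs with sum zero, and likewise for triples. Suppose that $\psi:\F_p^*\to\F_p$ is orthogonal to $H$. Then $\psi(u)+\psi(-u)$ is constant, and $\psi(u)+\psi(v)+\psi(-u-v)$ is constant for $u+v\neq0$. Hence $\psi(u+1)-\psi(u)$ is constant for $1\leq u\leq p-2$. So $\psi$ is an affine function, and it is orthogonal to $H_0$. This proves that $H=H_0$.

If $a$ satisfies the classical conditions, then its class differs by an element of $H_0$ from that of the liftable tuple $a^0$ of the same length. By (a), its class contains a liftable tuple. There are finitely many classes. Choose a liftable tuple in each class which contains one, and let $N$ bound all their multiplicities. A tuple as in (2) is obtained from one of these by appending constant tuples of length $p$, so it is liftable by (a).
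\end{proof}

We end with two global forms of the theorem. Say that a $\Z/p\Z$-cover of the projective line has \emph{good reduction} if it extends to a generically separable cover of smooth proper $R$-curves.

\begin{cor}\label{global}
Let $a\in(\F_p^*)^r$ have sum zero, and let $\Pi$ be a partition of $\{1,\dots,r\}$. The following are equivalent.
\begin{enumerate}
\item Some cover $y^p=\prod_j(Z-z_j)^{a_j}$, with distinct $z_j$ in a finite extension of $W(k)[1/p]$, has good reduction, and the blocks of $\Pi$ are the sets of branch points with a common specialization.
\item Every $J\in\Pi$ satisfies $|J|\geq2$ and $M(a_J)\neq0$.
\end{enumerate}
In particular, this family contains a cover with good reduction of $p$-rank zero if and only if $M(a)\neq0$.
\end{cor}

\begin{proof}
Assume (1). The completed local ring at the ramification point of the special fibre which belongs to $J$ carries an automorphism with Hurwitz datum $a_J$. So (2) follows from Theorem \ref{main}.

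Assume (2). For each $J$ let $f_J$ be the rational function constructed in the proof of Proposition \ref{lift}, and choose $y_J\in W(k)$ with distinct reductions. By (\ref{eq:AS}), the cover $y^p=\prod_Jf_J(Z-y_J)$ reduces generically to
\[
 v^p-v=\sum_J\bar c_J\,(z-\bar y_J)^{1-|J|}.
\]
Both curves have genus $(r-2)(p-1)/2$. So the special fibre of the normalization of $\PP^1_R$ is an integral curve whose geometric and arithmetic genera agree, and it is smooth.

By the Deuring--Shafarevich formula, the $p$-rank of the reduction is $(|\Pi|-1)(p-1)$. This gives the last assertion.
\end{proof}

\begin{cor}
Let $e_1,\dots,e_r$ be positive integers prime to $p$, with $r\geq2$, and let $a$ be their reduction modulo $p$. There is a polynomial $f\in k[z]$ with $r$ distinct roots of multiplicities $e_1,\dots,e_r$, such that $f:\PP^1\to\PP^1$ is \'etale outside the fibres over $0$ and $\infty$, if and only if $M(a)\neq0$.
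\end{cor}

\begin{proof}
For $f=\prod(z-x_j)^{e_j}$, the condition says that $df/f$ has no zero on $\A^1$. This is equation (\ref{eq:log}).
\end{proof}

\end{document}
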